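# Local connection probabilities in loop percolation: rationality and exact denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the dense O(1) loop model on a semi-infinite cylinder of circumference $2n$. We prove that every event determined by the connections among finitely many boundary points has a probability that is a rational function of $n^2$, with an explicit denominator. In the half-plane, every event determined by the connections among $2k+1$ consecutive points has probability in $2^{-k(2k+1)}\mathbb Z$. Both denominators are attained by the event of $k$ nested arches. This proves the exact-denominator conjecture of Akyazi-Zavadski, Berestycki and Chhita. It also extends Romik's rationality conjectures, in a sharp form, to all local events.

## 1. Introduction

Tile a semi-infinite cylinder of circumference $2n$ by unit squares. In each square, join the midpoints of the sides in one of the two noncrossing ways, by independent fair choices. The resulting curves are the interfaces of critical bond percolation on $\mathbb Z^2$. They induce a random noncrossing matching of the boundary points $1,\dots,2n$.

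Let $\mathrm{NC}_n$ be the set of these matchings and $\mathbb P_n$ the law of the random matching. Let $\mathbb P_\infty$ be the corresponding law for the half-plane. By the theorem of Cantini and Sportiello [CS], $\mathbb P_n$ is also the law of the link pattern of a uniform fully packed loop configuration of size $n$.

Call an event **$L$-local** if it is determined by the set of arches with both endpoints in $[1,L]=\{1,\dots,L\}$. Such an event makes sense for every $n\ge L/2$ and for $n=\infty$. A **submatching event** of order $k$ says that $1,\dots,2k$ are matched among themselves in a prescribed way. An example is the event of $k$ nested arches,
$$F_k=\{\,i\text{ is matched to }2k+1-i\text{ for }1\le i\le k\,\}.$$
Put
$$D_k(x)=\prod_{l=1}^k\bigl(x-(2l-1)^2\bigr)^{k+1-l},\qquad \rho_r(n)=\prod_{l=1}^r\frac{(2l-1)^2}{(2l-1)^2-4n^2}.$$

### Previous results

Rational formulas for small events were conjectured by Wilson and Zuber [Zu, Conjectures 8 and 9] and by Mitra, Nienhuis, de Gier and Batchelor [MNGB].

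Romik [R, Conjectures 1.3 and 1.12] conjectured that a submatching event of order $k$ has probability $Q(n^2)/D_k(4n^2)$, where $Q$ has degree $k(k+1)/2$ and dyadic rational coefficients, and that its half-plane probability is a dyadic rational. (We write the denominator as in [Zu].) He also suggested that rationality extends to arbitrary finite connectivity events.

The following had been proved.

* Fonseca and Zinn-Justin [FZ] computed the probability that no two of $1,\dots,L$ are matched. Building on their work, Romik [R] proved the half-plane values $3/8$, $97/512$ and $135/1024$ for three small events.
* Akyazi-Zavadski, Berestycki and Chhita [ABC] proved that $\mathbb P_n(F_k)$ is a rational function of $n$ for $n>k$, and that $\mathbb P_\infty(F_k)\in\mathbb Q$.

On the basis of computations, [ABC, Conjecture 1.4] predicts that the denominator of $\mathbb P_\infty(F_k)$ is exactly $2^{k(2k+1)}$.

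Remark 1.5 of [ABC] reports that Romik has obtained a solution of his rationality conjectures, to appear in forthcoming work. I have not seen that solution and claim no priority for those two conjectures, although they follow from Theorem 1.

### New results

**Theorem 1.** Let $E$ be an $L$-local event and let $k=\lfloor L/2\rfloor$. There is a polynomial $M_E\in\mathbb Z[z_1,\dots,z_k]$, of degree at most one in each variable, such that
$$\mathbb P_n(E)=\frac{M_E(\rho_1(n),\dots,\rho_k(n))}{2^{k(2k+1)}}\quad(n\ge L/2),\qquad \mathbb P_\infty(E)=\frac{M_E(0,\dots,0)}{2^{k(2k+1)}}.$$
Consequently
$$\mathbb P_n(E)=\frac{Q_E(4n^2)}{2^{k(2k+1)}\,D_k(4n^2)}\qquad(n\ge L/2),$$
where $Q_E\in\mathbb Z[x]$ has degree at most $k(k+1)/2$. The degree equals $k(k+1)/2$ for submatching events of order $k$.

**Theorem 2.** For every $k\ge1$, the integer $2^{k(2k+1)}\mathbb P_\infty(F_k)$ is odd, and $Q_{F_k}$ is coprime to $D_k$.

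These theorems go beyond Romik's two conjectures in three ways.

1. They cover all local events, not only submatching events.
2. They give an explicit power of 2 in the denominator.
3. They show that the whole denominator is optimal. In particular, they prove [ABC, Conjecture 1.4].

The case $n=k$ of Theorem 1 also settles [ABC, Conjecture 1.3], which says that the rational formula for $F_k$ remains valid at $n=k$.

### Method

The strategy resembles Aigner's proof [A] of Zuber's polynomiality conjecture. Aigner makes a triangular change of basis among wheel polynomials, with coefficients independent of the size. A pattern is then expressed through a bounded number of operators applied to a single seed, and only the seed depends on the size.

Our proof has a similar form, with a different seed and different operators. Our seed is an exterior product $\xi_n$ that represents the sum over all matchings, and our operators are contractions (Sections 3 and 4). Section 5 evaluates all contractions of $\xi_n$ in a basis in which the relevant skew form has entries $(j-i)/(j+i)$. Sections 6 and 7 read off the arithmetic.

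## 2. Quoted results

Write CT for the constant term in variables $u_i$. Factors $(1-u_i)^{-1}$ and $(1-u_iu_j)^{-1}$ are always expanded as power series. Set
$$\Delta(u)=\prod_{i<j}(u_j-u_i),\qquad \Omega(u)=\prod_{i<j}(1+u_j+u_iu_j).$$
For any integer sequence $a=(a_1,\dots,a_n)$ define
$$\Phi_n(a)=\operatorname{CT}\Bigl[\Delta(u)\,\Omega(u)\prod_{l=1}^n u_l^{1-a_l}\Bigr].$$
Call $a$ *admissible* if it is weakly increasing and $1\le a_l\le 2l-1$ for all $l$.

Let $\chi(p)=0,1,-1$ for $p\equiv0,1,2\pmod 3$, respectively. For $\pi\in\mathrm{NC}_n$ put
$$C_\pi(a)=\prod_{(i<j)\text{ arch of }\pi}\chi\Bigl(\#\{l:i\le a_l<j\}-\frac{j-i-1}{2}\Bigr).$$
The left endpoint of an arch is called an *opener*. Let $\psi_\pi$ be $\mathbb P_n(\pi)$ divided by the probability of the fully nested matching.

**(A)** [FZ, §3.3 and §4.2; see also DZ]. For admissible $a$,
$$\Phi_n(a)=\sum_{\pi\in \mathrm{NC}_n}C_\pi(a)\,\psi_\pi .$$
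The product defining $C_\pi(a)$ is the iterated form of the recursion in [FZ, §3.3.1]. If $a$ is strictly increasing, then $C_\pi(a)=0$ unless the $l$-th opener of $\pi$ is at most $a_l$ for every $l$. If $a$ lists the openers of $\pi$, then $C_\pi(a)=1$.

**(B)** [FZ, §4.4, together with rotation invariance]. For $m=n-k\ge1$,
$$\sum_{\pi\in \mathrm{NC}_n\cap F_k}\psi_\pi=\operatorname{CT}\Bigl[\Delta(u)\,\Omega(u)\prod_{l=1}^m(1+u_l)^{k+1}u_l^{2-2l}\Bigr],$$
where $u=(u_1,\dots,u_m)$.

**(C)** [R, Lemma 1.17]. The $\mathbb P_n$-probability that finitely many prescribed arches are present tends to its $\mathbb P_\infty$-probability. By inclusion–exclusion, $\mathbb P_n(E)\to\mathbb P_\infty(E)$ for every local event $E$.

We also use two classical identities [M, §I.5 and §III.8]. The first is the sum of all Schur functions:
$$S_n(u):=\prod_{i=1}^n\frac1{1-u_i}\prod_{i<j}\frac{u_j-u_i}{1-u_iu_j}=\sum_{0\le c_1<\dots<c_n}\det\bigl(u_i^{c_j}\bigr).\tag{1}$$

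For the second, let $J$ be a finite ordered set, $K$ a skew-symmetric function on $J\times J$, and $a$ a function on $J$. If $|J|$ is even, let $\operatorname{Pf}_J(K;a)$ be the Pfaffian of $(K(i,j))_{i,j\in J}$. If $|J|$ is odd, first border this matrix skew-symmetrically with last column $(a(i))_{i\in J}$. Schur's identity, for a set $J$ of positive numbers, is
$$\operatorname{Pf}_J\Bigl(\frac{j-i}{j+i};1\Bigr)=\prod_{i<j\text{ in }J}\frac{j-i}{j+i}.\tag{2}$$

## 3. Sums of minors and contractions

Define a linear functional $N$ on the exterior algebra of the vector space $\mathbb Q[t]$ by
$$N(t^{c_1}\wedge\dots\wedge t^{c_m})=1\qquad(m\ge0,\ 0\le c_1<\dots<c_m).$$
This is the sum of maximal minors familiar from nonintersecting lattice paths [S]. Write $[f]_+$ for the polynomial part of a Laurent polynomial $f(t)$. By (1),
$$\operatorname{CT}\Bigl[S_n(u)\prod_{i=1}^nf_i(1/u_i)\Bigr]=N\bigl([f_1]_+\wedge\dots\wedge[f_n]_+\bigr).\tag{3}$$

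Contraction by a linear functional $\lambda$ is
$$\iota_\lambda(f_1\wedge\dots\wedge f_m)=\sum_i(-1)^{i-1}\lambda(f_i)\,f_1\wedge\dots\widehat{f_i}\dots\wedge f_m.$$
Set $\iota_{\lambda_1\wedge\dots\wedge\lambda_s}=\iota_{\lambda_s}\cdots\iota_{\lambda_1}$ and extend linearly.

For $g\in\mathbb Q[t]$ define
$$\lambda_g(f)=\operatorname{CT}\Bigl[\frac{1+u}{1-u}\,f(u)\,g(1/u)\Bigr].$$
Thus $\lambda_{t^c}(t^a)$ equals $2$, $1$ or $0$ according as $a<c$, $a=c$ or $a>c$. Throughout, $g(1)$ means the value of $g$ at $t=1$.

**Lemma 3.** For every $g\in\mathbb Q[t]$ and every $\omega$ in the exterior algebra,
$$N(g\wedge\omega)=g(1)N(\omega)-N(\iota_{\lambda_g}\omega).$$

*Proof.* By linearity take $g=t^c$ and $\omega=t^{a_1}\wedge\dots\wedge t^{a_m}$ with increasing exponents. Suppose exactly $r$ of these exponents are less than $c$.

If $c$ is not one of the exponents, the left side is $(-1)^r$, and $N(\iota_{\lambda_g}\omega)=2\sum_{i\le r}(-1)^{i-1}=1-(-1)^r$. If $c$ is one of them, the left side is $0$, and $N(\iota_{\lambda_g}\omega)$ gains the additional term $(-1)^r$, so it equals $1$. ∎

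Now put
$$X=t+t^2,\qquad V=\mathbb Q[X],\qquad V_n=\operatorname{span}(X^0,\dots,X^{n-1}),\qquad \xi_n=X^0\wedge\dots\wedge X^{n-1}.$$
For $j\ge1$, let $\epsilon_j\in V^*$ extract the coefficient of $X^{j-1}$. Let
$$\mathcal L_L=\mathbb Z\epsilon_1\oplus\dots\oplus\mathbb Z\epsilon_L,$$
and let $\Lambda\mathcal L_L$ be its exterior algebra over $\mathbb Z$. For a finite set $J$, write $\epsilon_J$ for the wedge of the $\epsilon_j$, $j\in J$, in increasing order. We use the same notation for other families of functionals.

Since $X^i$ is $t^i$ plus higher powers of $t$,
$$\lambda_{t^c}|_V\in\epsilon_{c+1}+\mathcal L_c.\tag{4}$$

**Corollary 4.** Let $0\le c_1,\dots,c_s<L$ and $\alpha\in\Lambda\mathcal L_L$. There is $\alpha'\in\Lambda\mathcal L_L$ such that, for all $n$,
$$N(t^{c_1}\wedge\dots\wedge t^{c_s}\wedge\iota_\alpha\xi_n)=N(\iota_{\alpha'}\xi_n).$$
If $\alpha=1$, one can take $\alpha'=\pm\lambda_{t^{c_1}}\wedge\dots\wedge\lambda_{t^{c_s}}$ plus terms of degree less than $s$, with the functionals restricted to $V$.

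*Proof.* Apply Lemma 3 to the first monomial and expand the contraction. In each resulting term, one of three things happens:

* the first monomial is deleted;
* it is deleted together with another monomial, with an integer coefficient;
* it becomes a contraction by $\pm\lambda_{t^{c_1}}|_V\in\mathcal L_L$ acting on $\iota_\alpha\xi_n$.

Repeat until no monomial remains. No coefficient depends on $n$. When $\alpha=1$, degree $s$ is reached only by taking the third option every time. ∎

## 4. Every local event is a fixed contraction of $\xi_n$

**Proposition 5.** We have $N(\xi_n)=\sum_{\pi\in\mathrm{NC}_n}\psi_\pi$. For each $L$-local event $E$ there is $\alpha_E\in\Lambda\mathcal L_L$, independent of $n$, such that
$$\sum_{\pi\in\mathrm{NC}_n\cap E}\psi_\pi=N(\iota_{\alpha_E}\xi_n)\qquad(n\ge L/2).$$

The first assertion is the known relation with totally symmetric self-complementary plane partitions [DZ, Ze]. The proof of the proposition occupies this section.

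Encode a sequence $a$ as a word $\mathsf x_a=\mathsf x_{a_1}\mathsf x_{a_2}\cdots$ in noncommuting letters $\mathsf x_0,\mathsf x_1,\dots$. Extend $\Phi_n$ and $C_\pi$, for $\pi\in \mathrm{NC}_n$, linearly, and let them vanish on words of length other than $n$. Put
$$\mathsf y_i=\mathsf x_{2i-2}+\mathsf x_{2i-1},\qquad G_{p,q}=(1+\mathsf y_p)(1+\mathsf y_{p+1})\cdots(1+\mathsf y_q).$$
Fix $L\ge1$ and let $h=\lceil L/2\rceil$.

### 4.1 A triangular system independent of $n$

For $\pi\in\mathrm{NC}_n$ with $n\ge h$, let $b(\pi)$ be the set of openers of $\pi$ in $[1,L]$. By bracket matching, $b(\pi)$ determines the arches inside $[1,L]$.

Let $\mathcal B$ be the finite collection of all sets that arise in this way. Every $b=\{b_1<b_2<\cdots\}\in\mathcal B$ satisfies $|b|\ge h$ and $b_l\le2l-1$.

**Lemma 6.** For each $L$-local event $E$ there are integers $m_b$, independent of $n$, such that
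$$\sum_{\pi\in\mathrm{NC}_n\cap E}\psi_\pi=\sum_{b\in\mathcal B}m_b\,\Phi_n(\mathsf x_bG_{h+1,n})\qquad(n\ge h).$$

*Proof.* Every word of length $n$ in $\mathsf x_bG_{h+1,n}$ is admissible. Indeed, the indices in $G_{h+1,n}$ are at least $2h\ge L$, and for $l>|b|$ the $l$-th letter comes from some $\mathsf y_i$ with $i\le l$. So (A) gives
$$\Phi_n(\mathsf x_bG_{h+1,n})=\sum_\pi O_b(\pi)\psi_\pi,\qquad O_b(\pi):=C_\pi(\mathsf x_bG_{h+1,n}).$$

We claim that $O_b(\pi)$ depends only on $b$ and $b(\pi)$, and in particular not on $n$.

Suppose the last opener $i$ of $\pi$ exceeds $L$. It is matched to $i+1$. Let $\pi'\in\mathrm{NC}_{n-1}$ be obtained by deleting this arch, so that $b(\pi')=b(\pi)$. The letter $\mathsf x_i$ occurs only in the factor $1+\mathsf y_p$, where $p=\lfloor i/2\rfloor+1\in[h+1,n]$. The arch $(i,i+1)$ contributes $\chi(0)=0$ for words without this letter, and $\chi(1)=1$ for words containing it.

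In a word containing $\mathsf x_i$, delete that letter and lower all later indices by 2. This is a bijection onto the words of length $n-1$ in $\mathsf x_bG_{h+1,n-1}$. For an arch enclosing $(i,i+1)$, both terms in the argument of $\chi$ drop by one. For every other remaining arch, both terms are unchanged. Hence $O_b(\pi)=O_b(\pi')$.

Repeating this, we obtain $O_b(\pi)=O_b(\pi_{b'})$, where $b'=b(\pi)$ and $\pi_{b'}\in\mathrm{NC}_{|b'|}$ has exactly the openers $b'$. This proves the claim.

If $|b|>|b'|$, then $O_b(\pi_{b'})=0$, since all the words are too long. If $|b|=|b'|$, then $O_b(\pi_{b'})=C_{\pi_{b'}}(b)$. By (A), the integer matrix $(O_b(\pi_{b'}))_{b,b'\in\mathcal B}$ is therefore unitriangular in a suitable order. Hence every integer-valued function of $b(\pi)$, including the indicator of $E$, is a fixed integer combination of the $O_b$. ∎

### 4.2 An antisymmetrization identity

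Put $X_i=u_i^{-1}+u_i^{-2}$ and $Y_i=u_i+u_i^2$. Then
$$X_j-Y_i=\frac{(1-u_iu_j)(1+u_j+u_iu_j)}{u_j^2},\qquad X_j-X_i=\frac{(u_i-u_j)(u_i+u_j+u_iu_j)}{u_i^2u_j^2}.\tag{5}$$

Let AS denote the signed sum over all permutations of $u_1,\dots,u_m$. Identities of the following type occur in work of Zeilberger [Ze] and in Lee's study of the exclusion process [L]. We include a proof.

**Lemma 7.**
$$\operatorname{AS}\Bigl[\Omega(u)\sum_{c_1>\dots>c_m\ge0}\prod_lu_l^{2c_l}\Bigr]=\frac{\prod_{i<j}(u_i-u_j)(u_i+u_j+u_iu_j)}{\prod_{i\le j}(1-u_iu_j)}.$$

*Proof.* Call the left side $R_m$, with $R_0=1$. Separating the cases $c_m\ge1$ and $c_m=0$ gives
$$\Bigl(1-\prod_iu_i^2\Bigr)R_m=\sum_{l=1}^m(-1)^{m-l}R_{m-1}(u_1,\dots,\widehat{u_l},\dots,u_m)\prod_{i\ne l}u_i^2(1+u_l+u_iu_l).$$
By (5) and the identity $1-u_l^2=(X_l-Y_l)/(1+X_l)$, the proposed right side satisfies the same recursion if and only if
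$$\sum_l\frac{X_l-Y_l}{1+X_l}\prod_{i\ne l}\frac{X_l-Y_i}{X_l-X_i}=1-\prod_iu_i^2.$$
The summands are the residues of
$$\frac1{1+z}\prod_i\frac{z-Y_i}{z-X_i}$$
at the points $z=X_l$. The residue at $z=-1$ is $\prod_i u_i^2$, and all finite residues sum to $1$. ∎

Let $F(u_1,\dots,u_m)$ be an antisymmetric polynomial, and let $n\ge m$. We claim that
$$\begin{aligned}&\operatorname{CT}\Bigl[F\,\Omega\sum_{1\le i_1<\dots<i_m\le n}\prod_l(1+u_l)u_l^{2-2i_l}\Bigr]\\&\qquad=\frac1{m!}\operatorname{CT}\Biggl[F\,\frac{\Delta(X_1,\dots,X_m)\prod_lu_l^{-2(n-m)}}{\prod_l(1-u_l)\prod_{i<j}(1-u_iu_j)}\Biggr].\end{aligned}\tag{6}$$
Indeed, the condition $i_1\ge1$ can be dropped, since the additional terms contain only positive powers of $u_1$. Now put $c_l=n-i_l$, average over permutations of the variables, and apply Lemma 7 and (5).

### 4.3 Eliminating the remaining variables

**Lemma 8.** Let $a=(a_1,\dots,a_s)$ be any sequence with entries in $[0,L]$. There is $\alpha\in\Lambda\mathcal L_L$ such that
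$$\Phi_n(\mathsf x_aG_{1,n})=N(\iota_\alpha\xi_n)\quad\text{for all }n.$$
One can take $\alpha=1$ if $s=0$, and $\alpha=0$ if $s>L$.

*Proof.* First let $n\ge s$, and put $m=n-s$. Apply (6) to the last $m$ variables and use (5). This gives
$$\Phi_n(\mathsf x_aG_{1,n})=\frac1{m!}\operatorname{CT}\Bigl[S_n(u)\,\Gamma_a\,\frac{\Delta(Y_1,\dots,Y_s,X_{s+1},\dots,X_n)}{\Delta(Y_1,\dots,Y_s)}\Bigr],$$
where
$$\Gamma_a=\prod_{i\le s}u_i^{1-a_i}(1-u_i)\prod_{i<j\le s}(1-u_iu_j)(1+u_j+u_iu_j).$$

Expand the Vandermonde determinant in the numerator along its first $s$ rows. The term indexed by $J=\{j_1<\dots<j_s\}\subseteq[1,n]$ is the product of
$$\sigma_J=\frac{\det(Y_i^{\,j_l-1})_{i,l\le s}}{\Delta(Y_1,\dots,Y_s)}\in\mathbb Z[u_1,\dots,u_s]$$
and $(-1)^{\sum_l(j_l-l)}\det(X_i^{\,j-1})_{i>s,\ j\notin J}$. The same sign occurs in
$$\iota_{\epsilon_J}\xi_n=(-1)^{\sum_l(j_l-l)}\bigwedge_{j\in[1,n]\setminus J}X^{j-1}.$$

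Terms with $j_s>L$ contribute nothing. To see this, note that $Y_j-Y_i=(u_j-u_i)(1+u_i+u_j)$. Hence $S_n\sigma_J$ is a power series times $\det(Y_i^{\,j_l-1})$. If $j_s>L$, each term of this determinant is divisible by $u_i^L$ for some $i\le s$. All exponents in $\Gamma_a$ are at least $1-L$, so the constant term vanishes.

By (3), we obtain
$$\Phi_n(\mathsf x_aG_{1,n})=\sum_{\substack{J\subseteq[1,L]\\|J|=s}}\ \sum_{c\in[0,L-1]^s}\gamma_{J,c}\,N(t^{c_1}\wedge\dots\wedge t^{c_s}\wedge\iota_{\epsilon_J}\xi_n).$$
Here $\gamma_{J,c}$ is the coefficient of $\prod_i u_i^{-c_i}$ in $\Gamma_a\sigma_J$. It is an integer independent of $n$.

Sets $J\not\subseteq[1,n]$ may be included because for them $\iota_{\epsilon_J}\xi_n=0$. The formula also holds for $n<s$, when both sides vanish. Corollary 4 finishes the proof. ∎

*Proof of Proposition 5.* For $L=1$ we have $\mathcal B=\{\{1\}\}$ and $O_{\{1\}}=1$. Since $\Phi_n$ vanishes on words containing $\mathsf x_0$,
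$$\sum_\pi\psi_\pi=\Phi_n(\mathsf x_1G_{2,n})=\Phi_n(G_{1,n})=N(\xi_n).$$

For general $L$, write
$$\mathsf x_bG_{h+1,n}=\bigl(\mathsf x_bG_{1,h}^{-1}\bigr)G_{1,n}.$$
The formal series $\mathsf x_bG_{1,h}^{-1}$ has integer coefficients, does not depend on $n$, and involves only the letters $\mathsf x_0,\dots,\mathsf x_L$. Apply Lemma 8 to each of its words. Only the finitely many words of length at most $L$ contribute. Lemma 6 now gives the result. ∎

For $\alpha\in\Lambda V^*$ define
$$Z_n(\alpha)=\frac{N(\iota_\alpha\xi_n)}{N(\xi_n)}.$$
Proposition 5 says that $\mathbb P_n(E)=Z_n(\alpha_E)$. Note that $Z_n$ depends only on the restrictions of the functionals to $V_n$.

## 5. Evaluation of $Z_n$

Related correlations for totally symmetric self-complementary plane partitions were expressed as sums of binomial coefficients in [AC, ABC]. We find a basis in which the correlations have a closed form.

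Let $g\in V_n$. Then $g\wedge\xi_n=0$. Also, $g\wedge\iota_\lambda\omega=\lambda(g)\omega-\iota_\lambda(g\wedge\omega)$. Combining these facts with Lemma 3 gives
$$\begin{aligned}Z_n(\lambda_1\wedge\dots\wedge\lambda_{s-1}\wedge\lambda_g)={}&g(1)\,Z_n(\lambda_1\wedge\dots\wedge\lambda_{s-1})\\&+\sum_{i<s}(-1)^{s-i}\lambda_i(g)\,Z_n(\lambda_1\wedge\dots\widehat{\lambda_i}\dots\wedge\lambda_{s-1})\end{aligned}\tag{7}$$
for arbitrary $\lambda_1,\dots,\lambda_{s-1}\in V^*$.

### 5.1 A transform

For $j\ge1$ and $f\in V$ define
$$\mu_j(f)=[X^{j-1}]\,(1+X)^{(3j-1)/2}f,\qquad w_j=\binom{(3j-1)/2}{j}=\frac{(j+1)(j+3)\cdots(3j-1)}{2^j\,j!}.$$
Put $T=1+X$. Define a linear map $f\mapsto\tilde f$ from $V$ to $\mathbb Q(x)$ by
$$\widetilde{T^i}(x)=\frac{2x}{x+1}\prod_{l=1}^i\frac{3x+2l-1}{x+2l+1}.$$
Then
$$\mu_j(f)=w_j\tilde f(j),\qquad \tilde f(\infty)=2f(1).\tag{8}$$

For the first identity, note that $\mu_j(T^i)=\binom{(3j-1)/2+i}{j-1}$. This equals $2jw_j/(j+1)$ at $i=0$, and it is multiplied by $(3j+2i-1)/(j+2i+1)$ on passing from $i-1$ to $i$. The second identity holds because $T=3$ at $t=1$.

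**Lemma 9.** For each odd $j=2r+1$ there is $p_j\in\mathbb Z[X]$, of degree $r$ in $X$, such that
$$\lambda_{p_j}|_V=\mu_j,\qquad \tilde p_j(x)=w_j\,\frac{2x}{x+j}.$$

*Proof.* Let $p_j$ be the polynomial part, in $T$, of
$$R=\frac{T^{3r+1}(T-3)}{(T-1)^{2r+2}}.$$
Expanding at $T=\infty$ gives
$$p_j=\sum_{i=0}^r(d_i-3d_{i+1})T^i,\qquad d_i=\binom{3r+1-i}{2r+1}.$$

At $t=1/u$ we have $R-p_j=O(u^2)$ and
$$R=\frac{(1+u+u^2)^{3r+1}(1-u)(1+2u)}{u^{2r}(1+u)^{2r+2}}.$$
Let $f=\varphi(X)\in V$, and put $Y=u+u^2$. Changing variable in the residue from $u$ to $Y$ gives
$$\lambda_{p_j}(f)=\operatorname*{Res}_{u=0}\frac{\varphi(Y)(1+Y)^{3r+1}}{Y^{2r+1}}(1+2u)\,du=\mu_j(f).$$

For the second assertion, put $\tau_i=\widetilde{T^i}$ and $U_i=(x+2i+1)\tau_i$. Then $U_0=2x$ and $U_{i+1}=(3x+2i+1)\tau_i$. The relation $(3r+1-i)d_{i+1}=(r-i)d_i$ is equivalent to
$$(2i+1)(d_i-d_{i+1})=j\,(d_i-3d_{i+1}).$$
Therefore
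$$d_iU_i-d_{i+1}U_{i+1}=(x+j)(d_i-3d_{i+1})\tau_i.$$
Sum this over $0\le i\le r$, and use $d_0=w_j$ and $d_{r+1}=0$. ∎

### 5.2 The Pfaffian formula

Define
$$\beta_n(x)=\prod_{l=1}^n\frac{2l-1-x}{2l-1+x}$$
and
$$K_n(x,y)=\frac{y-x}{y+x}\bigl(1-\beta_n(x)\beta_n(y)\bigr)+\beta_n(y)-\beta_n(x).$$

**Proposition 10.** For every finite set $J$ of positive integers,
$$Z_n(\mu_J)=\Bigl(\prod_{j\in J}w_j\Bigr)\operatorname{Pf}_J(K_n;\,1-\beta_n).$$

*Proof.* Let $I=\{1,3,\dots,2n-1\}$. Let $\mathcal R$ be the space of rational functions that vanish at $0$, are bounded at infinity, and have no poles except possibly simple poles at the points $-j$, $j\in I$.

By Lemma 9, $f\mapsto\tilde f$ maps $V_n$ isomorphically onto $\mathcal R$. An element of $\mathcal R$ has the form $xp(x)/\prod_{j\in I}(x+j)$ with $\deg p<n$, so it is determined by its values on $I$. Hence there are $\ell_j\in\mathcal R$ such that
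$$R(x)=\sum_{j\in I}\ell_j(x)R(j)\qquad(R\in\mathcal R).\tag{9}$$

For a positive integer $x$, put
$$g_x=\sum_{j\in I}\ell_j(x)\,p_j/w_j\in V_n.$$
By (8), Lemma 9 and (9), we have $\lambda_{g_x}(f)=\tilde f(x)$ for all $f\in V_n$.

The function $a=1-\beta_n$ lies in $\mathcal R$ and equals $1$ on $I$. Also $p_j(1)=w_j$, by (8) and Lemma 9. Therefore
$$g_x(1)=\sum_{j\in I}\ell_j(x)=a(x).$$

Next we claim that, for $y>0$,
$$\tilde g_x(y)=\sum_{j\in I}\ell_j(x)\frac{2y}{j+y}=\frac{2y}{x+y}-2\beta_n(x)+\frac{2x}{x+y}\beta_n(x)\beta_n(y).\tag{10}$$
By continuity we may assume $y\notin I$. Regard the last expression as a function of $x$. It vanishes at $0$ and is bounded at infinity. Its pole at $x=-y$ cancels, because $\beta_n(-y)\beta_n(y)=1$. So it lies in $\mathcal R$. Its value at $j\in I$ is $2y/(j+y)$, and (9) proves the claim.

Equation (10) can be rewritten as $\tilde g_x(y)=a(x)a(y)+K_n(x,y)$.

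Let $J=\{j_1<\dots<j_s\}$. Write $a_i=a(j_i)$ and $K_{il}=K_n(j_i,j_l)$. For $H\subseteq[1,s]$, let $\zeta(H)$ be the value of $Z_n$ on $\bigwedge_{i\in H}(\mu_{j_i}/w_{j_i})$. Equation (7), with $g=g_{j_s}$ and $H=[1,s-1]$, gives
$$\zeta([1,s])=a_s\Bigl(\zeta(H)+\sum_{i<s}(-1)^{s-i}a_i\,\zeta(H\setminus i)\Bigr)+\sum_{i<s}(-1)^{s-i-1}K_{is}\,\zeta(H\setminus i).$$

We have $\zeta(\varnothing)=1$. Assume inductively that the values on the right are the stated Pfaffians.

* If $s$ is even, the parenthesis vanishes, by expansion of the bordered Pfaffian $\zeta(H)$ along its border.
* If $s$ is odd, expand each $\zeta(H\setminus i)$ inside the parenthesis along its border. The terms containing $a_ia_l$ cancel in pairs, so the parenthesis equals $\zeta(H)$.

In both cases, what remains is the expansion of $\operatorname{Pf}_J(K_n;a)$ along the index $j_s$. ∎

The values of $\beta_n$ that we need are
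$$\beta_n(j)=0\quad(j\text{ odd},\ 1\le j<2n),\qquad \beta_n(2r)=\rho_r(n).\tag{11}$$
The second formula follows from $\beta_n(0)=1$ and the telescoping quotient
$$\frac{\beta_n(2r)}{\beta_n(2r-2)}=\frac{1-2r}{2n+1-2r}\cdot\frac{2r-1}{2n-1+2r}=\frac{(2r-1)^2}{(2r-1)^2-4n^2}.$$

## 6. Arithmetic, and the proof of Theorem 1

Rescale by setting
$$\hat w_j=2^{2j-1}w_j,\qquad \hat\mu_j=2^{2j-1}\mu_j,\qquad\hat\epsilon_j=2^{2j-1}\epsilon_j.$$
Write $v_p$ for the $p$-adic valuation and $s_2$ for the binary digit sum.

**Lemma 11.**

1. The numbers $\hat w_j$ and $\hat w_i\hat w_j\frac{j-i}{j+i}$ are integers.
2. The number $W_k=\prod_{r=1}^k\hat w_{2r}\prod_{1\le r<s\le k}\frac{s-r}{s+r}$ satisfies $v_2(W_k)=0$.
3. We have $\hat\epsilon_j\in\hat\mu_j+2\sum_{i<j}\mathbb Z\hat\mu_i$.

*Proof.* (1) We may assume $i\ne j$.

First let $p$ be an odd prime and $q=p^e$ with $e\ge1$. Any $q$ consecutive terms of the list $j+1,j+3,\dots,3j-1$ contain exactly one multiple of $q$. Let $j_0\in[0,q-1]$ be the residue of $j$ modulo $q$. Let $\eta_q(j)$ count the multiples of $q$ among the $j_0$ numbers
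$$j_0+1,\ j_0+3,\ \dots,\ 3j_0-1.$$
By Legendre's formula, $v_p(w_j)=\sum_{e\ge1}\eta_{p^e}(j)\ge0$.

Suppose $q$ divides $i+j$ but not $j-i$. Then $i_0+j_0=q$, and by symmetry we may assume that $j_0$ is even and $i_0$ is odd. If $3j_0>q$, the list for $j$ contains $q$. Otherwise $3j_0<q$ by parity, so $3i_0>2q$ and the list for $i$ contains $2q$. In either case $\eta_q(i)+\eta_q(j)\ge1$. Summing over $e$ gives
$$v_p(w_i)+v_p(w_j)+v_p(j-i)\ge v_p(j+i).$$

Now let $p=2$. Since $v_2(j!)=j-s_2(j)$,
$$v_2(\hat w_j)\ge s_2(j)-1\ge 0,\tag{12}$$
and the first inequality is an equality for even $j$.

If $v_2(i)\ne v_2(j)$, then $v_2(j-i)=v_2(j+i)$ and we are done. Otherwise let $e=v_2(i)=v_2(j)$, so that $v_2(j-i)\ge e+1$. Adding $i$ and $j$ in binary produces at least $v_2(i+j)-e$ carries. The number of carries is $s_2(i)+s_2(j)-s_2(i+j)$. Hence
$$v_2(i+j)\le e+s_2(i)+s_2(j)-1\le v_2(j-i)+v_2(\hat w_i)+v_2(\hat w_j).$$

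(2) Since $\prod_{r=1}^{s-1}\frac{s-r}{s+r}=2\big/\binom{2s}{s}$, we have
$$W_k=\prod_{s=1}^k\frac{2\hat w_{2s}}{\binom{2s}{s}}.$$
By (12), the numerator and denominator of each factor both have 2-adic valuation $s_2(s)$.

(3) By definition,
$$\hat\mu_j=\hat\epsilon_j+\sum_{d=1}^{j-1}4^d\binom{(3j-1)/2}{d}\hat\epsilon_{j-d}.$$
The coefficients in the sum are even integers, because $\sqrt{1+4z}\in1+2z\mathbb Z[[z]]$. So the transition matrix is integral, unitriangular and congruent to the identity modulo 2. The same then holds for its inverse. ∎

*Proof of Theorem 1.* Let $n\ge L/2$, and put $J_0=\{2,4,\dots,2k\}$.

**Step 1: remove the odd indices.** For odd $j$, the exponent $(3j-1)/2$ is an integer, so $\mu_j\in\epsilon_j+\mathcal L_{j-1}$. Hence the first $L$ terms of
$$\mu_1,\ \epsilon_2,\ \mu_3,\ \epsilon_4,\ \dots\tag{13}$$
form a $\mathbb Z$-basis of $\mathcal L_L$. Expand $\alpha_E$ in wedges of this basis.

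For odd $j\le L$, Lemma 9 gives $\mu_j=\lambda_{p_j}|_V$ with $p_j\in V_n\cap\mathbb Z[X]$. So (7) removes a factor $\mu_j$ from a wedge. It produces wedges of lower degree, with integer coefficients independent of $n$. Repeating this gives
$$\mathbb P_n(E)=\sum_{J\subseteq J_0}c_J\,Z_n(\epsilon_J),\tag{14}$$
with integers $c_J$ independent of $n$.

**Step 2: the Pfaffians are integer polynomials.** Let $J\subseteq[1,2k]$. Proposition 10 expresses $Z_n(\hat\mu_J)$ as a Pfaffian with entries $\hat w_i\hat w_jK_n(i,j)$ and border entries $\hat w_i(1-\beta_n(i))$.

Following (11), replace $\beta_n(j)$ by $0$ for odd $j$, and replace $\beta_n(2r)$ by a variable $z_r$. This defines a polynomial $P_J$, independent of $n$, with
$$Z_n(\hat\mu_J)=P_J(\rho_1(n),\dots,\rho_k(n)).$$
Its coefficients are integers by Lemma 11(1). It has degree at most one in each $z_r$, because each term of a Pfaffian uses each index once.

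**Step 3: collect the powers of 2.** We have
$$\sum_{j\in J_0}(2j-1)=k(2k+1).$$
Thus $2^{k(2k+1)}\epsilon_{J_0}=\hat\epsilon_{J_0}$. For $J\subsetneq J_0$, the element $2^{k(2k+1)}\epsilon_J$ is an even integer multiple of $\hat\epsilon_J$.

By Lemma 11(3), each $\hat\epsilon_J$ equals $\hat\mu_J$ plus twice an integer combination of the $\hat\mu_{J'}$ with $J'\subseteq[1,2k]$. So (14) gives
$$2^{k(2k+1)}\,\mathbb P_n(E)=M_E(\rho_1(n),\dots,\rho_k(n)),$$
where $M_E$ is an integer combination of the $P_J$ and
$$M_E\equiv c_{J_0}P_{J_0}\pmod 2.\tag{15}$$
Since $\rho_r(n)\to0$, fact (C) gives the half-plane formula.

**Step 4: clear denominators.** Put $\delta_r(x)=\prod_{l=1}^r(x-(2l-1)^2)$ and $\kappa_r=(-1)^r((2r-1)!!)^2$. Then
$$\rho_r(n)=\kappa_r/\delta_r(4n^2),\qquad D_k=\delta_1\cdots\delta_k.$$
If $M_E=\sum_{I\subseteq[1,k]}m_I\prod_{r\in I}z_r$, then
$$Q_E=\sum_Im_I\prod_{r\in I}\kappa_r\prod_{r\notin I}\delta_r\ \in\mathbb Z[x].\tag{16}$$
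Its degree is at most $k(k+1)/2$. Its coefficient in that degree is $m_\varnothing=2^{k(2k+1)}\mathbb P_\infty(E)$.

It remains to show that a submatching event has positive half-plane probability. Choose an arch $(i,i+1)$ of the prescribed matching. In the first row, let the squares $1,\dots,i$ join bottom to right, and let the squares $i+1,\dots,2k$ join bottom to left. This creates the chosen arch and carries the other $2k-2$ points to consecutive positions in the next row. By induction, finitely many squares force the event. ∎

## 7. Nested arches: proof of Theorem 2

Let $m=n-k\ge1$. Apply (6) to formula (B), with $n$ replaced by $m$ and with $F=\Delta(u)\prod_l(1+u_l)^k$. Since $1+1/t=t^{-2}X$, equation (3) gives
$$\begin{aligned}\sum_{\pi\in\mathrm{NC}_n\cap F_k}\psi_\pi&=N\bigl([t^{-2k}X^k]_+\wedge\dots\wedge[t^{-2k}X^{n-1}]_+\bigr)\\&=N\bigl(t^0\wedge t^1\wedge\dots\wedge t^{2k-1}\wedge X^k\wedge\dots\wedge X^{n-1}\bigr).\end{aligned}$$
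The second equality holds because the first $2k$ factors annihilate all powers of $t$ below $t^{2k}$ in the remaining factors.

As a polynomial in $t$, $X^i$ is monic of degree $2i$. So we may replace $t^{2i}$ by $X^i$ for $0\le i<k$. Therefore
$$\mathbb P_n(F_k)=(-1)^{k(k+1)/2}\,\frac{N(t\wedge t^3\wedge\dots\wedge t^{2k-1}\wedge\xi_n)}{N(\xi_n)}.\tag{17}$$

By Corollary 4, $\mathbb P_n(F_k)=Z_n(\alpha)$ for all $n>k$, where $\alpha\in\Lambda\mathcal L_{2k}$ and
$$\alpha=\pm\lambda_t\wedge\lambda_{t^3}\wedge\dots\wedge\lambda_{t^{2k-1}}+(\text{terms of degree less than }k).$$
Run the proof of Theorem 1 with this $\alpha$ in place of $\alpha_E$. It produces the same $Q_{F_k}$, since that polynomial is determined by the probabilities for large $n$.

By (4), $\lambda_{t^{2r-1}}|_V\in\epsilon_{2r}+\mathcal L_{2r-1}$. So the coefficient of $\epsilon_{J_0}$ in $\alpha$, with respect to the basis (13), is up to sign a unitriangular determinant. It therefore equals $\pm1$.

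Step 1 strictly lowers the degree of every wedge it changes, and $\alpha$ has no terms of degree above $k$. Hence $c_{J_0}=\pm1$, and (15) gives
$$M_{F_k}\equiv P_{J_0}\pmod2.$$

By Schur's identity (2), the constant term of $P_{J_0}$ is $W_k$. Its coefficient of $z_1\cdots z_k$ is $(-1)^{\lceil k/2\rceil}W_k$, because the top coefficient of each Pfaffian entry is the negative of its constant term. Both coefficients are integers, and they are odd by Lemma 11(2). In the notation of (16), both $m_\varnothing$ and $m_{[1,k]}$ are therefore odd.

Since $m_\varnothing=2^{k(2k+1)}\mathbb P_\infty(F_k)$, the first assertion of Theorem 2 follows.

For the second assertion, let $x$ be an odd integer. Every $\delta_r(x)$ is even and every $\kappa_r$ is odd. So (16) gives
$$Q_{F_k}(x)\equiv m_{[1,k]}\equiv1\pmod2.$$
All roots of $D_k$ are odd integers, so none of them is a root of $Q_{F_k}$. ∎

**Example.** The first weights are $w_1=1$, $w_2=15/8$, $w_3=4$ and $w_4=1155/128$. On $V$ we have
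$$\lambda_t=\mu_2-\tfrac12\mu_1,\qquad \lambda_{t^3}=\mu_4-\tfrac32\mu_3-\tfrac{19}8\mu_2+\tfrac52\mu_1.$$
Equation (17), Lemma 3 and Proposition 10 give
$$\mathbb P_n(F_1)=Z_n(\lambda_t)-1=\frac{3-15\rho_1}{8}=\frac{3(n^2+1)}{2(4n^2-1)}$$
and
$$\begin{aligned}\mathbb P_n(F_2)&=Z_n(\lambda_t\wedge\lambda_{t^3})+Z_n(\lambda_{t^3})-Z_n(\lambda_t)-1\\&=\frac{59-1845\rho_1+3465\rho_2-5775\rho_1\rho_2}{1024}\\&=\frac{59n^6+299n^4+866n^2+576}{16(4n^2-1)^2(4n^2-9)}.\end{aligned}$$
These agree with Wilson's formulas, recorded in [Zu, Conjecture 8].

## References

[A] F. Aigner, *Fully packed loop configurations: polynomiality and nested arches*, arXiv:1702.07604.

[ABC] M. Akyazi-Zavadski, N. Berestycki and S. Chhita, *On Romik's rationality conjectures for critical percolation*, arXiv:2611.26570.

[AC] A. Ayyer and S. Chhita, *Correlations in totally symmetric self-complementary plane partitions*, Trans. London Math. Soc. 8 (2021).

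[CS] L. Cantini and A. Sportiello, *Proof of the Razumov–Stroganov conjecture*, J. Combin. Theory Ser. A 118 (2011), 1549–1574.

[DZ] P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, Theoret. and Math. Phys. 154 (2008).

[FZ] T. Fonseca and P. Zinn-Justin, *On some ground state components of the O(1) loop model*, arXiv:0901.1679.

[L] E. Lee, *Distribution of a particle's position in the ASEP with the alternating initial condition*, arXiv:1004.1470.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MNGB] S. Mitra, B. Nienhuis, J. de Gier and M. T. Batchelor, *Exact expressions for correlations in the ground state of the dense O(1) loop model*, arXiv:cond-mat/0401245.

[R] D. Romik, *Connectivity patterns in loop percolation I: the rationality phenomenon and constant term identities*, arXiv:1303.6341.

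[S] J. R. Stembridge, *Nonintersecting paths, Pfaffians, and plane partitions*, Adv. Math. 83 (1990), 96–131.

[Ze] D. Zeilberger, *Proof of a conjecture of Philippe Di Francesco and Paul Zinn-Justin related to the qKZ equations and to Dave Robbins' two favorite numbers*, 2007.

[Zu] J.-B. Zuber, *On the counting of fully packed loop configurations: some new conjectures*, arXiv:math-ph/0309057.
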